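\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\rg}{\operatorname{rg}}

\title[A stable shrinker without computer assistance]{A computer-free proof of stable self-similar blowup for the corotational harmonic map heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Angerer, Kistner and Sch\"orkhuber proved with computer assistance that the harmonic map heat flow from $\R^d$ into $\mathbb S^d$, $3\le d\le 6$, has a monotone self-similar blowup profile that is asymptotically stable in the corotational class. We give a short proof by hand, which is the same in all four dimensions. The profile is found by shooting for a concave function in stereographic coordinates, and its spectral stability follows from a single test function. Nonlinear stability is proved in the supremum norm and carried over to Sobolev norms by scaling. The argument also recovers the finite-codimension stability of arbitrary profiles.
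\end{abstract}

\maketitle

\section{Introduction}

The Dirichlet energy $\frac12\int_{\R^d}|\nabla \mathbf u|^2\,dx$ of maps $\mathbf u:\R^d\to\mathbb S^d\subset\R^{d+1}$ has the gradient flow
\begin{equation}\label{Flow}
\partial_t\mathbf u=\Delta\mathbf u+|\nabla\mathbf u|^2\mathbf u .
\end{equation}
A map is \emph{corotational} if $\mathbf u(t,x)=\big(\frac xr\sin u(t,r),\cos u(t,r)\big)$ with $r=|x|$. For such maps the flow becomes
\begin{equation}\label{Equ}
\partial_tu=\partial_r^2u+\frac{d-1}{r}\partial_ru-\frac{d-1}{2r^2}\sin(2u).
\end{equation}
This equation is invariant under $u\mapsto u(\lambda^2t,\lambda r)$. It has the solution $f(r/\sqrt{T-t})$, called a \emph{shrinker}, whenever
\begin{equation}\label{Eqf}
f''+\Big(\frac{d-1}{y}-\frac y2\Big)f'-\frac{d-1}{2y^2}\sin(2f)=0,\qquad y>0 .
\end{equation}
By a \emph{profile} we mean a solution $f\in C^\infty([0,\infty))$ of Eq.~\eqref{Eqf} with $f(0)=0$, $f'(0)>0$ and a finite limit at infinity. The gradient of the associated shrinker blows up at $r=0$ as $t\to T^-$.

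For $3\le d\le6$, Fan \cite{Fan} obtained infinitely many profiles by shooting; see also Gastel \cite{Gas} for monotone ones. For $d\ge7$ there are none, by a theorem of Bizo\'n and Wasserman \cite{BW}. Biernat and Bizo\'n \cite{BB} found numerically that the first profile governs generic blowup. They observed that, for a monotone profile, the largest eigenvalue of the linearized operator is the eigenvalue $1$ produced by time translation. The absence of eigenvalues in $[0,1)$ they could only check numerically.

This gap was established for $d=3$ by Biernat and Donninger \cite{BD}, using interval arithmetic, and nonlinear stability was deduced by Biernat, Donninger and Sch\"orkhuber \cite{BDS}. Angerer, Kistner and Sch\"orkhuber \cite{AKS} then settled all dimensions $3\le d\le6$. They approximate the profile and a fundamental system of the linearized equation by long Chebyshev sums, and certify the error bounds by computer. Wittenstein \cite{Wit} has since built on their theorem to treat perturbed spheres. We are not aware of an earlier proof of the gap that avoids computer assistance, even for $d=3$. The purpose of this paper is to give one, and to shorten the nonlinear argument as well.

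\subsection{The main results}

As in \cite{AKS}, we describe a corotational map in normal coordinates, that is, by $U(t,x)=\frac{x}{|x|}u(t,|x|)\in\R^d$. We call $U$ a classical solution if it is smooth and $u$ solves Eq.~\eqref{Equ} for $r>0$. The map $\mathbf u$ is then a smooth solution of Eq.~\eqref{Flow}. For a profile $f$ we put $F(x)=\frac x{|x|}f(|x|)$. Throughout the paper,
\begin{equation}\label{Range}
d\in\{3,4,5,6\},\qquad \frac d2<s<\frac d2+1<k .
\end{equation}
The first statement holds for every profile and does not need the spectral gap.

\begin{theorem}[Finite-codimension stability]\label{Th:Codim}
Let $f$ be a profile. There are $\varepsilon>0$ and finitely many corotational functions $F^0,\dots,F^J\in\dot H^s\cap\dot H^k(\R^d)$ with the following property. For each corotational Schwartz function $H_0:\R^d\to\R^d$ with $\|H_0\|_{\dot H^s\cap\dot H^k}\le\varepsilon$ there are real numbers $a_j(H_0)$, Lipschitz in $H_0$, such that the datum $F+H_0+\sum_ja_j(H_0)F^j$ launches a classical solution $U\in C^\infty([0,1)\times\R^d)$. As $t\to1^-$, we have $|\nabla U(t,0)|\to\infty$ and
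\[
U(t,x)=F\Big(\frac{x}{\sqrt{1-t}}\Big)+H\Big(t,\frac{x}{\sqrt{1-t}}\Big),\qquad \|H(t,\cdot)\|_{\dot H^p(\R^d)}\to0\quad\text{for all }p>\frac d2 .
\]
\end{theorem}

The second statement is the main theorem.

\begin{theorem}[Stable blowup]\label{Th:Main}
There are an increasing profile $f_0$ with $0\le f_0<\pi$ and a number $\varepsilon>0$ with the following property. Let $F_0(x)=\frac x{|x|}f_0(|x|)$. For each corotational Schwartz function $H_0:\R^d\to\R^d$ with $\|H_0\|_{\dot H^s\cap\dot H^k}\le\varepsilon$ there is $T>0$ such that the datum $F_0+H_0$ launches a classical solution $U\in C^\infty([0,T)\times\R^d)$. As $t\to T^-$, we have $|\nabla U(t,0)|\to\infty$ and
\[
U(t,x)=F_0\Big(\frac{x}{\sqrt{T-t}}\Big)+H\Big(t,\frac{x}{\sqrt{T-t}}\Big),\qquad \|H(t,\cdot)\|_{\dot H^p(\R^d)}\to0\quad\text{for all }p>\frac d2 .
\]
\end{theorem}

\begin{remark}
Theorems 1.1 and 1.2 of \cite{AKS} are the cases $s\le\frac d2+\frac1{2d}$, $k=d+3$, $p\in[s,k]$. Our proof uses the smallness of $H_0$ only through $\sup_x|H_0(x)|/|x|$. As in \cite{AKS}, the main theorem asserts the existence of a stable profile. We do not prove that monotone profiles are unique, so we do not identify $f_0$ with the profiles constructed in earlier work.
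\end{remark}

\subsection{Outline of the proof and novelties}

Let $L_f$ be the linearized operator, acting on radial functions on $\R^n$, $n=d+2$. It satisfies $L_ff'=f'$. If $f'>0$, one more line of computation gives
\[
L_f(y^2f')=(2n+4q)f',\qquad q:=\frac{yf''}{f'} .
\]
The second eigenfunction of $L_f$ changes sign once and is orthogonal to $f'$. Pairing it with this identity shows that the second eigenvalue is negative as soon as $q$ is decreasing. So we need qualitative information on the shape of the profile, and no approximation of it.

We obtain this information from the function $G(y^2)=y^2\cot^2(f(y)/2)$. A shooting argument produces a profile for which $G$ is increasing and concave. These properties imply $0<yf'<\sin f$ and $q>-3$, and the Riccati equation for $q$ then forces $q$ to decrease. The concavity of $G$, the monotonicity of $q$ and the choice of the test function $y^2f'$ are the new ingredients. They make up Section~\ref{Sec:Profile}, which replaces Sections 4 and 5 and Appendices B and C of \cite{AKS}.

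For the nonlinear problem we work in the supremum norm, where the nonlinearity is controlled by Taylor's theorem and linear decay follows from Duhamel's formula. Sobolev norms enter only at the end, when the maximum principle and scaling give uniform bounds on all derivatives. Thus we need neither product and composition estimates in Sobolev spaces nor the spectral theory of non-self-adjoint operators.

Several ideas are borrowed. The formulation on $\R^{d+2}$ and the fixed point argument with an adjusted blowup time follow \cite{BDS,AKS}. Combining a gap in a Gaussian space with $L^\infty$ bounds is familiar from the semilinear heat equation; see, e.g., \cite{CRS}. Shooting and the role of the inequality $d^2-8d+8<0$ go back to \cite{Fan}. The monotonicity of $y^3f'$, which is our condition $q>-3$, is the key to the nonexistence theorem in \cite{BW}. The variable $\tan(f/2)$ appears in the numerical ansatz of \cite{BD,AKS}. Testing an eigenfunction with one sign change against explicit functions is a known way to prove nondegeneracy of ground states \cite{CGNT,FL}. Our use of it can also be read as an instance of the Chen--Wang bound for spectral gaps \cite{CW}.

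\subsection{Notation and conventions}

We write $a\lesssim b$ for $a\le Cb$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. The $\dot H^p$ norm of $v$ is $\||\cdot|^p\hat v\|_{L^2}$, and $\dot H^s\cap\dot H^k$ is the completion of $C_c^\infty$ in the sum of the two norms. A radial function of $\xi\in\R^n$ is identified with a function of $y=|\xi|$. It is smooth exactly when the even extension of the latter is smooth. Finally, $\Ac$ is the space of smooth odd functions $v$ on $\R$ such that $|v^{(j)}(y)|\le C_j\langle y\rangle^{-j}$ for all $j\ge0$.

\section{Formulation of the stability problem -- Spectral stability}

Let $f$ be any profile. We start with a weak form of \cite[Proposition 1.3]{BD}. Put
\[
\mu(y)=y^{d-1}e^{-y^2/4},\qquad b(y)=\frac{\mu'(y)}{\mu(y)}=\frac{d-1}{y}-\frac y2 .
\]

\begin{lemma}\label{Le:Decay}
The odd extension of $f$ belongs to $\Ac$, and $f'(y)=O(y^{-3})$ as $y\to\infty$.
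\end{lemma}

\begin{proof}
If $cy^j$ were the first nonzero even term in the Taylor series of $f$, the coefficient of $y^{j-2}$ in Eq.~\eqref{Eqf} would give $(j-1)(j+d-1)c=0$. Hence the odd extension is smooth.

Integrating $(\mu v)'=\mu(v'+bv)$ from $y$ to $\infty$ shows that, as $y\to\infty$,
\begin{equation}\label{Gain}
\mu v\to0\quad\text{and}\quad v'+bv=O(y^m)\qquad\Longrightarrow\qquad v=O(y^{m-1}).
\end{equation}
By Eq.~\eqref{Eqf}, $(\mu f')'$ is integrable. So $\mu f'$ has a limit, which is zero because $f$ is bounded. Thus $f'=O(y^{-3})$, and the equation shows that all derivatives of $f$ grow at most polynomially. Let $j\ge2$ and suppose that $f^{(i)}=O(y^{-i})$ for $i<j$. Differentiating Eq.~\eqref{Eqf} $j-1$ times gives $f^{(j+1)}+bf^{(j)}=O(y^{1-j})$. Hence $f^{(j)}=O(y^{-j})$ by \eqref{Gain}.
\end{proof}

For $T>0$ we introduce similarity coordinates and a perturbation $\varphi$ by
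\begin{equation}\label{Ansatz}
\tau=\log\frac{T}{T-t},\qquad y=\frac{r}{\sqrt{T-t}},\qquad u(t,r)=f(y)+y\,\varphi(\tau,y).
\end{equation}
We regard $\varphi(\tau)$ as a radial function on $\R^n$, $n=d+2$. Then Eq.~\eqref{Equ} reads
\begin{equation}\label{Eqphi}
\partial_\tau\varphi=L_f\varphi+N(\varphi),
\end{equation}
where
\[
L_f=L_0+V,\qquad L_0=\Delta-\tfrac12\,\xi\cdot\nabla-\tfrac12,\qquad V=\frac{2(d-1)\sin^2f}{y^2},
\]
and
\[
N(\varphi)=g\big(y,\tfrac fy+\varphi\big)-g\big(y,\tfrac fy\big)-V\varphi,\qquad g(y,w)=\frac{d-1}{2y^3}\big(2yw-\sin(2yw)\big).
\]
The potential $V$ is smooth and tends to zero at infinity. The function $g$ is smooth in $(\xi,w)$, with $\partial_wg(y,f/y)=V$ and $|\partial_w^2g|=2(d-1)|\sin(2yw)|/y\le4(d-1)|w|$. Therefore $N(0)=0$ and, uniformly in $y$,
\begin{equation}\label{Nest}
|N(\varphi_1)-N(\varphi_2)|\lesssim(|\varphi_1|+|\varphi_2|)\,|\varphi_1-\varphi_2|\qquad\text{for }|\varphi_1|,|\varphi_2|\le1 .
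\end{equation}

\subsection{Self-adjoint linear theory}

Let $\Hc$ be the space of real radial functions in $L^2(\R^n,e^{-|\xi|^2/4}d\xi)$, with inner product $\langle\cdot,\cdot\rangle$. We use two classical facts.

First, the Ornstein--Uhlenbeck operator $L_0$ is essentially self-adjoint on radial test functions, has compact resolvent, and generates the semigroup
\begin{equation}\label{Mehler}
[S_0(\tau)v](\xi)=e^{-\tau/2}\big[e^{(1-e^{-\tau})\Delta}v\big](e^{-\tau/2}\xi).
\end{equation}
Since $V$ is bounded, $L_f$ is self-adjoint on the same domain, is bounded above, and has compact resolvent. By cutting off, one sees that the domain contains all smooth radial functions whose derivatives of order at most two grow at most polynomially.

Second, $L_f$ is a Sturm--Liouville operator on $(0,\infty)$, in the limit point case at both ends, so Sturm's oscillation theorem applies \cite[Section 14]{Wei}. It says that the eigenvalues $\lambda_0>\lambda_1>\dots\to-\infty$ are simple, and that the eigenfunction $e_j$ of $\lambda_j$ has exactly $j$ zeros in $(0,\infty)$, at each of which it changes sign.

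Multiplying Eq.~\eqref{Eqf} by $y^2$ and differentiating gives
\begin{equation}\label{Gauge}
L_ff'=f' .
\end{equation}
Thus $1$ is always an eigenvalue. The core of the paper is the following result, which corresponds to \cite[Theorem 2.4]{AKS}. Its proof, in Section~\ref{Sec:Profile}, is independent of Section~\ref{Sec:Nonlinear}.

\begin{theorem}\label{Th:Spectral}
There is a profile $f_0$ with $f_0'>0$ and $0\le f_0<\pi$ such that
\[
\sigma(L_{f_0})\subset(-\infty,0)\cup\{1\}.
\]
The eigenspace of the eigenvalue $1$ is spanned by $f_0'$.
\end{theorem}

We also need the unstable eigenfunctions to decay. For $f_0$ this is contained in Lemma~\ref{Le:Decay}, so the next proof is needed only for Theorem~\ref{Th:Codim}.

\begin{lemma}\label{Le:Modes}
If $\lambda_j\ge0$, then $ye_j\in\Ac$.
\end{lemma}

\begin{proof}
By elliptic regularity, $W=ye_j$ is smooth and odd. It satisfies $\int_0^\infty W^2\mu\,dy<\infty$ and
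\[
W''+bW'=cW,\qquad c=\lambda_j+(d-1)y^{-2}\cos(2f).
\]
For $m=1-1/y$ we have $cm-m''-bm'=\lambda_jm+\frac1{2y}+O(y^{-2})>0$ on some interval $[R,\infty)$ with $R>1$. There $Z=W/m$ solves $(\mu m^2Z')'=\mu m(cm-m''-bm')Z$, so $\mu m^2ZZ'$ is nondecreasing. If it were positive somewhere, we would get $(Z^2)'\gtrsim1/\mu$ and hence $W^2\mu\gtrsim1/y$ for large $y$, which is not integrable. So $Z^2$ is nonincreasing and $W$ is bounded. As in the proof of Lemma~\ref{Le:Decay}, it follows that $\mu W'\to0$, and \eqref{Gain} gives $W^{(i)}=O(y^{-i})$ by induction on $i$.
\end{proof}

\section{Nonlinear stability}\label{Sec:Nonlinear}

\subsection{Setup}

Let $f$ be any profile. Let $X$ be the space of real continuous radial functions on $\R^n$ that vanish at infinity, with the supremum norm $\|\cdot\|$. Then $X\hookrightarrow\Hc$. Let $\lambda_0,\dots,\lambda_J$ be the nonnegative eigenvalues of $L_f$, and let $P$ be the orthogonal projection of $\Hc$ onto the span of $e_0,\dots,e_J$. By Lemma~\ref{Le:Modes}, $P$ is a bounded operator on $X$. We fix
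\[
\omega=\min\{\tfrac18,-\lambda_{J+1}\}>0 .
\]

A corotational Schwartz function has the form $H_0(x)=\frac x{|x|}h_0(|x|)$ with an odd Schwartz function $h_0$. So $h_0\in\Ac$ and $h_0/y\in X$. By the Cauchy--Schwarz inequality and \eqref{Range},
\begin{equation}\label{Embed}
\|h_0/y\|\le\|\nabla H_0\|_{L^\infty}\lesssim\big\||\cdot|\widehat{H_0}\big\|_{L^1(\R^d)}\lesssim\|H_0\|_{\dot H^s\cap\dot H^k(\R^d)} .
\end{equation}

\subsection{The linear evolution on $X$}

By \eqref{Mehler}, $S_0$ is a positive, strongly continuous semigroup on $X$ with $\|S_0(\tau)\|\le e^{-\tau/2}$. The semigroup $S(\tau)=e^{\tau L_f}$ is obtained by iterating Duhamel's formula
\begin{equation}\label{Duhamel}
S(\tau)v=S_0(\tau)v+\int_0^\tau S_0(\tau-\tau')\,VS(\tau')v\,d\tau' .
\end{equation}
Hence it is also strongly continuous on $X$, and $|S(\tau)v|\le e^{\tau\|V\|}S_0(\tau)|v|$ pointwise.

\begin{proposition}\label{Pr:Linear}
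For $v\in X$ with $Pv=0$ and $\tau\ge0$, we have $\|S(\tau)v\|\lesssim e^{-\omega\tau}\|v\|$.
\end{proposition}

\begin{proof}
Write $v(\tau)=S(\tau)v$. The spectral theorem gives $\|v(\tau)\|_\Hc\lesssim e^{-\omega\tau}\|v\|$. Choose $R$ such that $|V|\le\frac14$ for $|\xi|\ge R$. For $|\xi|\le R$ and $\tau\ge1$, the Cauchy--Schwarz inequality in \eqref{Mehler} yields
\[
|v(\tau,\xi)|\lesssim\big[S_0(1)|v(\tau-1)|\big](\xi)\lesssim\|v(\tau-1)\|_\Hc\lesssim e^{-\omega\tau}\|v\| .
\]
For $\tau\le1$ the resulting bound is clear. Thus $\|Vv(\tau)\|\le\frac14\|v(\tau)\|+Ce^{-\omega\tau}\|v\|$. By \eqref{Duhamel}, the function $M(\tau)=\sup_{\tau'\le\tau}e^{\omega\tau'}\|v(\tau')\|$ satisfies
\[
M\le\|v\|+\frac{\frac14M+C\|v\|}{\frac12-\omega}\le\tfrac23M+C'\|v\| .\qedhere
\]
\end{proof}

\subsection{Construction of strong solutions}

A \emph{strong solution} of Eq.~\eqref{Eqphi} is a function $\varphi\in C([0,\infty),X)$ with $\varphi(\tau)=S(\tau)\varphi(0)+\int_0^\tau S(\tau-\tau')N(\varphi(\tau'))\,d\tau'$.

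\begin{proposition}\label{Pr:Fixed}
For all sufficiently small $v\in X$ there are $\Cc(v)\in\rg P$ and a strong solution $\varphi$ with
\[
\varphi(0)=v-\Cc(v),\qquad\|\varphi(\tau)\|\lesssim e^{-\omega\tau}\|v\| .
\]
The map $\Cc$ is Lipschitz, and $\|\Cc(v)-Pv\|\lesssim\|v\|^2$.
\end{proposition}

\begin{proof}
On $\rg P$ the operators $S(\tau)$ are defined for all real $\tau$, and they are uniformly bounded for $\tau\le0$. Consider the equation
\[
\varphi(\tau)=S(\tau)(1-P)v+\int_0^\tau S(\tau-\tau')(1-P)N(\varphi(\tau'))\,d\tau'-\int_\tau^\infty S(\tau-\tau')PN(\varphi(\tau'))\,d\tau'
\]
for continuous $\varphi$ with finite norm $\|\varphi\|_*=\sup_{\tau\ge0}e^{\omega\tau}\|\varphi(\tau)\|$. By Proposition~\ref{Pr:Linear}, the first term has norm $O(\|v\|)$. The integral terms vanish for $\varphi=0$. By Proposition~\ref{Pr:Linear} and \eqref{Nest}, they have Lipschitz constant $O(\delta)$ on the ball $\|\varphi\|_*\le\delta\le1$. For small $\delta$ and $\|v\|\ll\delta$, the contraction principle gives a solution in this ball. It depends Lipschitz continuously on $v$ and satisfies $\|\varphi\|_*\lesssim\|v\|$. It is a strong solution with initial value $v-\Cc(v)$, where
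\[
\Cc(v)=Pv+\int_0^\infty S(-\tau')PN(\varphi(\tau'))\,d\tau' .
\]
The assertions about $\Cc$ follow from \eqref{Nest}.
\end{proof}

\subsection{Smoothness and convergence in Sobolev norms}

We need local parabolic regularity with constants that do not depend on the length of the time interval.

\begin{lemma}\label{Le:Regularity}
Let $\Omega'\Subset\Omega$ be bounded open sets, and let $0<t_1\le\infty$. Let $v$ be a continuous weak solution of $\partial_tv=\Delta v+\mathbf b(x)\cdot\nabla v+\gamma(x,v)$ on $[0,t_1)\times\Omega$ with $|v|\le M$. Assume that $\mathbf b$, $\gamma$ and $v(0)$ are smooth up to $\partial\Omega$. Then $v\in C^\infty([0,t_1)\times\Omega)$. Moreover, $\sup_t\|v(t)\|_{C^j(\Omega')}$ is bounded in terms of $j$, $\Omega$, $\Omega'$, $\mathbf b$, $\gamma$, $M$ and $\|v(0)\|_{C^{j+1}(\Omega)}$ only.
\end{lemma}

\begin{proof}
Put $D=\partial_t-\Delta-\mathbf b\cdot\nabla$. We use the classical interior gradient estimate \cite[Chapters III and IV]{LSU}: if $w$ and $Dw$ are bounded on $(t-1,t]\times\Omega$, then $\nabla w$ is continuous there, and $\|\nabla w(t)\|_{L^\infty(\Omega')}\lesssim\|w\|_{L^\infty}+\|Dw\|_{L^\infty}$. Suppose the spatial derivatives of $v$ of order at most $j$ are continuous and bounded. For $|\alpha|=j$, extend $w=\partial^\alpha(v-v(0))$ by zero to $t<0$. Then $w$ and $Dw$ are bounded, so the estimate controls the derivatives of order $j+1$ on a smaller set. We conclude by induction on $j$. Time derivatives are read off from the equation.
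\end{proof}

\begin{lemma}\label{Le:Dyadic}
Let $p>\frac d2$. A function $H$ on $\R^d$ with
\begin{equation}\label{Symbol}
|\partial^\alpha H(x)|\le C_\alpha\langle x\rangle^{-|\alpha|}\qquad\text{for all }\alpha
\end{equation}
belongs to $\dot H^p$ and to $\dot H^s\cap\dot H^k$. If a sequence of functions satisfies \eqref{Symbol} uniformly and tends to zero locally uniformly, then it tends to zero in $\dot H^p$.
\end{lemma}

\begin{proof}
Take a smooth dyadic partition of unity $1=\sum_{j\ge0}\chi_j$, where $\chi_0$ is supported in a ball and $\chi_j=\chi(2^{-j}\cdot)$ for $j\ge1$, with $\chi$ supported in an annulus. By \eqref{Symbol} and scaling, $\|\chi_jH\|_{\dot H^p}\lesssim2^{j(d/2-p)}$. This is summable for every $p>\frac d2$, which proves the first claim. For fixed $j$, the quantity $\|\chi_jH\|_{\dot H^p}^2\le\|\chi_jH\|_{L^2}\|\chi_jH\|_{\dot H^{2p}}$ tends to zero along the sequence. The second claim follows by dominated convergence.
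\end{proof}

\begin{proposition}\label{Pr:Upgrade}
Let $T>0$, and let $\varphi$ be a strong solution with $y\varphi(0,y)\in\Ac$ and $\|\varphi(\tau)\|\to0$. Put $H(t,x)=x\,\varphi(\tau,|x|)$ for $x\in\R^d$, with $\tau$ as in \eqref{Ansatz}. Then
\[
U(t,x)=F\Big(\frac x{\sqrt{T-t}}\Big)+H\Big(t,\frac x{\sqrt{T-t}}\Big)
\]
is a classical solution on $[0,T)\times\R^d$. As $t\to T^-$, we have $|\nabla U(t,0)|\to\infty$ and $\|H(t,\cdot)\|_{\dot H^p}\to0$ for all $p>\frac d2$.
\end{proposition}

\begin{proof}
The function $\varphi$ is a bounded weak solution of Eq.~\eqref{Eqphi}. By Lemma~\ref{Le:Regularity} it is smooth, and each spatial derivative is bounded on $[0,\infty)\times\{|\xi|\le1\}$. So $U$ is a classical solution. Its gradient at the origin is $(T-t)^{-1/2}(f'(0)+\varphi(\tau,0))$ times the identity, which blows up. Moreover, $H(t,\cdot)\to0$ locally uniformly. By Lemma~\ref{Le:Dyadic}, it remains to prove \eqref{Symbol} for $|x|\ge1$, uniformly in $t$.

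Let $u$ be given by \eqref{Ansatz}, so that $u(0,\cdot)\in\Ac$. Choose $M\in\pi\N$ with $|u(0,\cdot)|<M$. For $t\le t_1<T$ we have $|u(t,r)|\le C(t_1)r$, so $|u|\le M$ for $r\le r_0:=M/C(t_1)$. On $[0,t_1]\times[r_0,\infty)$, the functions $\pm u-M$ solve Eq.~\eqref{Equ}, which we read as a linear equation with bounded coefficients. They grow at most linearly and are nonpositive on the parabolic boundary. The maximum principle therefore gives $|u|\le M$ on all of $[0,T)\times[0,\infty)$.

Now apply Lemma~\ref{Le:Regularity} on $\Omega=(\frac12,2)$ to the solutions $u(\lambda^2t,\lambda r)$ of Eq.~\eqref{Equ}. They are bounded by $M$. Since $u(0,\cdot)\in\Ac$, their initial values are bounded in every $C^j(\Omega)$, uniformly in $\lambda>0$. Evaluating at $r=1$, we obtain
\[
|\partial_r^ju(t,\lambda)|\le C_j\lambda^{-j}\qquad\text{for all }\lambda>0,\ 0\le t<T,\ j\ge0 .
\]
As $H(t,x)=\frac x{|x|}\big(u(t,\sqrt{T-t}\,|x|)-f(|x|)\big)$ and $f\in\Ac$, this proves \eqref{Symbol} for $|x|\ge1$.
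\end{proof}

\subsection{Proof of Theorem \ref{Th:Codim}}

By \eqref{Embed}, Proposition~\ref{Pr:Fixed} applies to $v=h_0/y$ if $\varepsilon$ is small. Write $-\Cc(v)=\sum_{j=0}^Ja_j(H_0)e_j$ and put $F^j(x)=xe_j(|x|)$. The $a_j$ are Lipschitz by \eqref{Embed}, and $F^j\in\dot H^s\cap\dot H^k$ by Lemmas~\ref{Le:Modes} and~\ref{Le:Dyadic}. Since $y\varphi(0,y)=h_0+\sum_ja_jye_j\in\Ac$, Proposition~\ref{Pr:Upgrade} with $T=1$ gives the theorem. \qed

\subsection{Proof of Theorem \ref{Th:Main}}

Let $f=f_0$ be the profile of Theorem~\ref{Th:Spectral}, so that $\rg P=\R f_0'$. For $T=a^2$, the datum $F_0+H_0$ corresponds under \eqref{Ansatz} to $\varphi(0)=v_a$, where
\[
v_a(y)=\frac{f_0(ay)-f_0(y)+h_0(ay)}{y} .
\]
We have $yv_a\in\Ac$, and $a\mapsto v_a\in X$ is continuous. Let $\delta>0$ be small and put $\varepsilon=\delta^2$. Since $yf_0''$ is bounded, Taylor's theorem and \eqref{Embed} give $v_a=(a-1)f_0'+O(\delta^2)$ in $X$ for $|a-1|\le\delta$. By Proposition~\ref{Pr:Fixed},
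\[
\Cc(v_a)=\big(a-1+O(\delta^2)\big)f_0',
\]
and the coefficient is continuous in $a$. It has opposite signs at $a=1\pm\delta$, so it vanishes for some $a$ in between. For this $a$, Proposition~\ref{Pr:Fixed} provides a decaying strong solution with $\varphi(0)=v_a$. Proposition~\ref{Pr:Upgrade} with $T=a^2$ completes the proof. \qed

\section{Existence of a spectrally stable profile $f_0$}\label{Sec:Profile}

It remains to prove Theorem~\ref{Th:Spectral}.

\subsection{Existence of $f_0$}

The following proposition contains all that we need to know about the profile.

\begin{proposition}\label{Pr:Profile}
There is a profile $f_0$ such that, for all $y>0$,
\begin{equation}\label{Shape}
0<f_0<\pi,\qquad0<yf_0'<\sin f_0,\qquad \frac{yf_0''}{f_0'}>-3 .
\end{equation}
\end{proposition}

We fix the slope at the origin and move the shooting parameter into the equation. For $0\le\kappa\le2(d-2)$ consider
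\begin{equation}\label{Eqkappa}
f''+\Big(\frac{d-1}y-\kappa y\Big)f'-\frac{d-1}{2y^2}\sin(2f)=0,\qquad f(0)=0,\quad f'(0)=2 .
\end{equation}
If $\kappa>0$, then $f(y/\sqrt{2\kappa})$ solves Eq.~\eqref{Eqf}. A dot will stand for $y\frac{d}{dy}$. Multiplying Eq.~\eqref{Eqkappa} by $y^2$ and differentiating, we find that wherever $f'>0$ the function $q=yf''/f'$ satisfies
\begin{equation}\label{Riccati}
\dot q=-q(q+d)+\kappa y^2(q+3)-2(d-1)\sin^2f .
\end{equation}

\subsubsection{The stereographic variable}

We look for $f$ in the form
\begin{equation}\label{Stereo}
f(y)=2\arctan\frac{y}{\sqrt{G(z)}},\qquad z=y^2,\qquad G>0,\quad G(0)=1 .
\end{equation}
Primes on functions of $z$ denote $\frac d{dz}$. Put
\[
\theta=\frac zG=\tan^2\frac f2,\qquad\nu=\frac{\dot f}{\sin f}=1-\theta G'=\frac{G-zG'}{G} .
\]
In terms of $\nu$, Eq.~\eqref{Eqkappa} reads $\dot\nu=(\kappa z-d+2)\nu+(d-1-\nu^2)\cos f$. We insert $\dot\nu=-2\theta(\nu G'+zG'')$ and $\cos f=1-\frac{2\theta}{1+\theta}$, and divide by $\theta$. This gives the equivalent equation
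\begin{equation}\label{EqG}
2zG''+(d+2)G'+\kappa(G-zG')=\Phi(\theta,G'),
\end{equation}
where
\[
\Phi(\theta,\beta)=3\theta\beta^2+2\,\frac{d-1-(1-\theta\beta)^2}{1+\theta}=\theta\beta^2+2\beta(2+\beta)+2\,\frac{d-1-(1+\beta)^2}{1+\theta}.
\]
Note that $\Phi(0,\beta)=2(d-2)$ for all $\beta$. Differentiating Eq.~\eqref{EqG} yields
\begin{equation}\label{EqG3}
2zG'''+AG''=BK,\qquad K=(1+\theta)^2G'^2+2(1+G')^2-2(d-1),
\end{equation}
with $A=d+4-\kappa z-\partial_\beta\Phi(\theta,G')$ and $B=\theta'/(1+\theta)^2$. In particular, $A(0)=d+4$ and $B(0)=1$.

To solve Eq.~\eqref{EqG} near $z=0$, put $G=1+\int_0^z\beta$ and write the equation as
\[
\beta(z)=\frac12\int_0^1\zeta^{d/2}\big[\Phi(\theta,\beta)-\kappa(G-z\beta)\big](\zeta z)\,d\zeta .
\]
Consider holomorphic functions $\beta$ on a disc $|z|<\delta$, real on the real axis, with $|\beta|\le2$. The bracket equals $2(d-2)-\kappa+O(\delta)$, and its Lipschitz constant in $\beta$ is $O(\delta)$. So the right side is a contraction for small $\delta$, uniformly in $\kappa$. We continue the resulting solution to a maximal positive solution $G_\kappa$ for $z\ge0$. On compact subintervals of its domain, $G_\kappa$ and its derivatives depend continuously on $\kappa$. Moreover,
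\begin{equation}\label{Slope}
(d+2)G_\kappa'(0)=2(d-2)-\kappa\ge0 .
\end{equation}

\subsubsection{The shooting argument}

\begin{lemma}\label{Le:Shoot}
For some $\kappa_0\in[0,2(d-2))$, the solution $G=G_{\kappa_0}$ exists on $[0,\infty)$ and satisfies $G'>0$ and $G''\le0$.
\end{lemma}

\begin{proof}
Let $I$ be the set of $\kappa\in[0,2(d-2)]$ for which there is $z_1\ge0$ with
\[
G_\kappa'(z_1)=0\qquad\text{and}\qquad G_\kappa''<0\ \text{ on }[0,z_1].
\]
By \eqref{Slope} and continuous dependence, $I$ is relatively open. It contains $\kappa=2(d-2)$, because then $G_\kappa'(0)=0$ and \eqref{EqG3} gives $(d+4)G_\kappa''(0)=-2(d-2)$. It does not contain $\kappa=0$, because then Eq.~\eqref{EqG} gives $zG_0''=(d-2)/(1+\theta)>0$ at any zero of $G_0'$. Hence $\kappa_0=\inf I$ does not belong to $I$, and $\kappa_0<2(d-2)$.

Let $G=G_{\kappa_0}$, and let $[0,z_1)$ be the largest interval on which $G$ exists and $G'>0$. It is nonempty by \eqref{Slope}. If $z<z_1$ and $\kappa\in I$ is close to $\kappa_0$, then $G_\kappa'>0$ on $[0,z]$, and so $G_\kappa''(z)<0$. In the limit we obtain $G''\le0$ on $[0,z_1)$. On this interval, therefore,
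\begin{equation}\label{Concave}
0<G'\le G'(0),\qquad G\ge G-zG'\ge1,\qquad\theta'=\frac{G-zG'}{G^2}>0 .
\end{equation}

Suppose that $z_1<\infty$. By \eqref{Concave}, $G$ extends beyond $z_1$, with $G'(z_1)=0$ and $B>0$ on $[0,z_1]$. Since $\kappa_0\notin I$, there is $z_0\in[0,z_1]$ with $G''(z_0)=0$.

If $z_0=z_1$, then $K(z_0)=-2(d-2)$, and \eqref{EqG3} gives $G'''(z_0)<0$. So $G''>0$ just to the left of $z_0$, a contradiction.

If $z_0<z_1$, then either $z_0=0$, or $z_0$ is an interior maximum of $G''$ and $G'''(z_0)=0$. In both cases \eqref{EqG3} gives $K(z_0)=0$. Differentiating \eqref{EqG3}, we find that at $z_0$
\[
2z_0G''''+(2+A)G'''=BK'=2B(1+\theta)\theta'G'^2>0 .
\]
Thus $G'''(0)>0$ in the first case and $G''''(z_0)>0$ in the second. Either way $G''>0$ just to the right of $z_0$, again a contradiction. Hence $z_1=\infty$.
\end{proof}

\subsubsection{Proof of Proposition \ref{Pr:Profile}}

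Let $G$ be as in Lemma~\ref{Le:Shoot}, and define $f$ by \eqref{Stereo}. Then $f$ is a smooth solution of \eqref{Eqkappa} on $[0,\infty)$. For $y>0$ we have $0<f<\pi$, and $0<\nu<1$ by \eqref{Concave}. Furthermore,
\[
y^3f'=z\nu\sin f=\frac{2\theta^{3/2}}{1+\theta}\,(G-zG').
\]
Both factors are positive. The first has positive derivative, and the second is nondecreasing because $G$ is concave. So $(y^3f')'>0$, which means $q>-3$. Thus $f$ satisfies \eqref{Shape}, and it increases to a limit $\ell\in(0,\pi]$.

These properties are invariant under dilations of $y$. So $f_0(y)=f(y/\sqrt{2\kappa_0})$ is the required profile, provided that $\kappa_0>0$.

Suppose that $\kappa_0=0$. Then $\ddot f+(d-2)\dot f=(d-1)\sin f\cos f$. Since $\dot f+(d-2)f$ is bounded, we must have $\sin\ell\cos\ell=0$. The energy $E=\dot f^2-(d-1)\sin^2f$ vanishes at $y=0$ and satisfies $\dot E=-2(d-2)\dot f^2<0$. Hence $\sin\ell\ne0$, so $\ell=\frac\pi2$. Now \eqref{Riccati} gives
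\[
\dot q\le\frac{d^2}4-2(d-1)\sin^2f\longrightarrow\frac{d^2-8d+8}{4}\qquad\text{as }y\to\infty .
\]
The limit is negative for $3\le d\le6$. Hence $q\to-\infty$, which contradicts $q>-3$. This is the only place where we use $d\le6$. \qed

\subsection{Spectral stability of $f_0$}

From now on $f=f_0$ and $q=yf_0''/f_0'$. Then $q(0)=0$, and \eqref{Riccati} holds with $\kappa=\frac12$.

\begin{lemma}\label{Le:q}
The function $q$ is nonincreasing and nonconstant on $[0,\infty)$.
\end{lemma}

\begin{proof}
If $q$ were constant, it would vanish and $f$ would be linear, which is impossible. Differentiating \eqref{Riccati} gives
\begin{equation}\label{Riccati2}
\ddot q=\Big(\frac{y^2}2-2q-d\Big)\dot q+y^2Q,\qquad Q=q+3-4(d-1)\,f'\,\cos f\,\frac{\sin f}{y} .
\end{equation}
Suppose that $\dot q>0$ somewhere, and let $(y_1,y_2)\subset(0,\infty)$ be a maximal interval on which this holds. If $y_2=\infty$, then $q\ge-3+\delta$ for large $y$ and some $\delta>0$. This gives $f'\gtrsim y^{-3+\delta}$, contrary to Lemma~\ref{Le:Decay}. So $y_2<\infty$, $\dot q(y_2)=0$ and $\ddot q(y_2)\le0$. By \eqref{Riccati2}, $Q(y_2)\le0$.

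Since $q+3>0$, this forces $\cos f(y_2)>0$, so $f<\frac\pi2$ on $[0,y_2]$. Using \eqref{Riccati}, then $Q(y_2)\le0$, and then $yf'<\sin f$, we find that at $y_2$
\[
q(q+d)=\frac{y^2}2(q+3)-2(d-1)\sin^2f\le2(d-1)\sin f\,\big(yf'\cos f-\sin f\big)<0 .
\]
Hence $q(y_2)<0$, and so $q<0$ on $[y_1,y_2]$. In particular $y_1>0$, because $q(0)=0$.

On $[y_1,y_2]$ the three factors $f'$, $\cos f$ and $\frac{\sin f}{y}$ are positive and decreasing. This follows from $q<0$, from $f'>0$, and from $yf'\cos f<\sin f$, respectively. Since $q$ increases strictly, so does $Q$, and therefore $Q(y_1)<0$. But $\dot q(y_1)=0$ and $\ddot q(y_1)\ge0$, which contradicts \eqref{Riccati2}.
\end{proof}

\subsubsection{Proof of Theorem \ref{Th:Spectral}}

Let $f_0$ be the profile of Proposition~\ref{Pr:Profile}, and write $L=L_{f_0}$ and $\psi=f_0'$. By \eqref{Gauge}, $\psi$ is an eigenfunction without zeros. So $\lambda_0=1$, its eigenspace is $\R\psi$, and it remains to show that $\lambda_1<0$.

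The eigenfunction $e_1$ has exactly one zero $y_*\in(0,\infty)$. We normalize it to be positive on $(0,y_*)$ and negative on $(y_*,\infty)$. By Lemma~\ref{Le:Decay}, $y^2\psi$ belongs to the domain of $L$, and the product rule gives
\[
L(y^2\psi)=y^2L\psi+4y\psi'+(2n-y^2)\psi=(2n+4q)\psi .
\]
We pair this with $e_1$. Since $\langle e_1,\psi\rangle=0$, we may subtract multiples of $\psi$ on both sides, and obtain
\[
\lambda_1\big\langle e_1,(y^2-y_*^2)\psi\big\rangle=4\big\langle e_1,(q-q(y_*))\psi\big\rangle .
\]
The inner product on the left is negative. The one on the right is positive by Lemma~\ref{Le:q}. Hence $\lambda_1<0$. \qed

\end{document}
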